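\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gm}[1]{\langle #1\rangle}

\begin{document}

\title{Vanishing orders of vector-valued Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F50, 14C20}
\keywords{vector-valued Siegel modular forms, slope, Sturm bound, Fourier-Jacobi expansion, Hermite constant, effective cone}

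\begin{abstract}
We determine, up to a factor $4$ and a bounded shift of the weight, the largest order to which a Siegel modular form of genus $g$ and highest weight $(k_1,\dots,k_g)$ can vanish at the boundary.
The order is at most $\pi^{-2}(g!\,k_1\cdots k_g)^{1/g}$.
Conversely, there is a constant $C=C(g)$ such that every weight with even sum and $k_g\geq C$ carries a form of order at least $(2\pi)^{-2}(g!\prod_i(k_i-C))^{1/g}$.
Thus the number of Fourier-Jacobi coefficients needed to determine a modular form is governed by the geometric mean of its weights.
As a consequence, no nontrivial flag bundle of the Hodge bundle on a compactified Siegel modular variety has a polyhedral pseudo-effective cone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A nonzero modular form cannot vanish at the boundary to arbitrarily high order.
To find the largest possible order is a basic problem with two aspects.
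Arithmetically, it asks how many terms of the expansion at a cusp determine a modular form.
Geometrically, it asks for the shape of the cone of effective divisors.

For scalar-valued Siegel modular forms this is the slope problem, and it has a long history.
Upper bounds for the order go back to Siegel and Eichler \cite{Ei} and were refined by Poor and Yuen \cite{PY}.
Forms of large order were produced by Tai \cite{Ta} through a dimension count (see also the survey \cite{Gr}).
The behavior of the slope in large genus is the subject of recent work of Bakker and Grushevsky \cite{BG}.
Bruinier and Raum \cite{BR} extended the slope bounds to multiplier systems of finite image, and Li and Wang \cite{LW} treat Jacobi forms and orthogonal modular forms.
For Siegel modular forms of a fixed genus and scalar weight, both the upper and the lower bounds are linear in the weight.

The situation changes when the weight is an arbitrary irreducible representation of $\GL(g,\C)$, of highest weight $k=(k_1\geq\cdots\geq k_g)$.
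The classical argument bounds the order by a multiple of the largest weight $k_1$.
Multiplication by scalar-valued cusp forms gives orders proportional to the smallest weight $k_g$.
The ratio of these two bounds is unbounded, and to our knowledge the true order of magnitude has not been determined in the literature, even for $g=2$.
The purpose of this paper is to determine it in every genus.

Let $M_k$ be the space of modular forms of weight $k$ for $\G_g=\Sp(2g,\Z)$.
It vanishes unless $|k|=\sum_ik_i$ is even.
The \textit{order} $\ord F$ of $F\ne0\in M_k$ is the index of its first nonzero Fourier-Jacobi coefficient.
When $M_k\neq0$ we put
\begin{equation*}
m(k)=\max\{\,\ord F \mid F\neq0\in M_k\,\}.
\end{equation*}

\begin{theorem}[Theorems \ref{thm: upper} and \ref{thm: lower}]\label{thm: main}
Let $g\geq2$.
There exists a constant $C=C(g)$ such that for every weight $k$ with $|k|$ even and $k_g\geq C$, we have $M_k\neq0$ and
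\begin{equation*}
\frac{1}{4\pi^2}\Bigl(g!\prod_{i=1}^g(k_i-C)\Bigr)^{1/g}
\;\leq\; m(k)\;\leq\;
\frac{1}{\pi^2}\Bigl(g!\prod_{i=1}^gk_i\Bigr)^{1/g}.
\end{equation*}
The upper bound holds whenever $k_g\geq0$ and $M_k\neq0$.
\end{theorem}

This is a statement about each individual weight, and the ratios $k_i/k_j$ are unrestricted.
For example, for the weights ${\rm Sym}^j\otimes\det^{\kappa}$ with $\kappa>C$ fixed and $j+g\kappa$ even, the largest order grows like $j^{1/g}$ as $j\to\infty$.
We do not find the exact leading constant, nor do we compute $C$.
We claim no novelty for scalar weights.

We now describe the two halves of the theorem and a geometric consequence.

\subsection*{Vanishing theorem (\S\ref{sec: upper})}

The upper bound is proved in the sharper form
\begin{equation}\label{eqn: Hermite intro}
\ord F\leq\frac{\gamma_{2g}}{4\pi}(k_1\cdots k_g)^{1/g},
\end{equation}
where $\gamma_{2g}$ is the Hermite constant.
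By the Kabatiansky-Levenshtein bound $\gamma_n\leq(1.744+o(1))\,n/2\pi e$ (\cite{CS} Chapter 1), the factor $4$ in Theorem \ref{thm: main} can therefore be replaced by $1.75$ when $g$ is large.

As in \cite{Ei} and \cite{PY}, we look at a point where the modular form is largest.
However, we do not use the Petersson norm of $F$.
We maximize the highest weight component of $F$ over $\G_g\backslash\Sp(2g,\R)$, which is the space of symplectic lattices in $\R^{2g}$.
It turns out that the quadratic form $\sum_ik_i(y_i^2+y_{g+i}^2)$ has minimum at least $4\pi\ord F$ on the maximizing lattice.
The geometric mean comes from the discriminant of this form.

\subsection*{Existence theorem (\S\ref{sec: count} and \S\ref{sec: lower})}

For the lower bound we follow Tai's strategy \cite{Ta} of comparing the dimension of $M_k$ with the number of conditions imposed by the Fourier-Jacobi coefficients.
These coefficients are broken into Jacobi forms of irreducible weights by a filtration.
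Decompositions of this kind were used by Ibukiyama-Kyomura \cite{IK} in genus $2$, by B\"ocherer-Das \cite{BD} in higher genus, and by Ma \cite{Ma} for orthogonal groups.
Many weights and indices occur at once, so we need a bound for the dimension of Jacobi forms which is uniform in both.
We obtain it from the Okounkov bodies of Lazarsfeld-Musta\c{t}\u{a} \cite{LM}.
This produces forms of weight $nk$ for large $n$.
A uniform nonvanishing theorem for big line bundles then brings us back to individual weights.

\subsection*{Effective cones (\S\ref{sec: cone})}

Vector-valued modular forms correspond to effective divisors on the flag bundles of the Hodge bundle.
Such divisors have been studied, mainly over the moduli space of curves, by Gheorghita \cite{Gh} and van der Geer-Kouvidakis \cite{GK}.
Let $\Abar$ be a smooth projective toroidal compactification of the Siegel modular variety of genus $g\geq2$ and level $\ell\geq3$, chosen as in \S\ref{ssec: flag}.

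\begin{theorem}[Theorem \ref{thm: cone}]\label{thm: cone intro}
Let $Y\neq\Abar$ be any bundle of partial flags of the Hodge bundle on $\Abar$.
Then the pseudo-effective cone of divisors of $Y$ is not polyhedral.
\end{theorem}

For the moduli spaces of curves of genus $\geq2$ with at least two marked points, non-polyhedrality was proved by Mullane \cite{Mul} by a different method.

\subsection*{Organization}

In \S\ref{sec: prelim} we collect the standard facts to be used.
The proof of the upper bound (\S\ref{sec: upper}) and that of the lower bound (\S\ref{sec: count}, \S\ref{sec: lower}) are independent of each other.
They are combined in \S\ref{sec: cone}.

\subsection*{Notations}

(1) A \textit{weight} is a vector $k\in\Z^g$ with $k_1\geq\cdots\geq k_g$.
A \textit{real weight} is such a vector in $\R^g$.
The differences $k_i-k_{i+1}$ are called the \textit{gaps} of $k$.

(2) When $k_g\geq0$ we write $\gm{k}=(k_1\cdots k_g)^{1/g}$.
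We also put
\begin{equation*}
c_g=(g!)^{1/g}/4\pi^2.
\end{equation*}

(3) The Hermite constant $\gamma_n$ is the least number such that every positive-definite quadratic form of determinant $\delta$ on $\R^n$ takes a value $\leq\gamma_n\delta^{1/n}$ at some nonzero vector of $\Z^n$.
The unit ball of $\R^{2g}$ has volume $\pi^g/g!$, so Minkowski's convex body theorem gives
\begin{equation}\label{eqn: Minkowski}
\gamma_{2g}/4\pi\leq 4c_g.
\end{equation}

(4) We abbreviate $\exp(2\pi\sqrt{-1}z)$ to $e(z)$.
The transpose of a matrix $A$ is $A^{\top}$.

\section{Modular forms and flag bundles}\label{sec: prelim}

In this section we fix our conventions and recall the geometric interpretation of vector-valued modular forms.
General references are \cite{FC} and \cite{vdG2}.
The case $g=1$ is allowed here, because \S\ref{sec: count} uses these facts in genus $g-1$.

\subsection{Modular forms}\label{ssec: forms}

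Let $(\rho_k,V_k)$ be the irreducible representation of $\GL(g,\C)$ of highest weight $k$.
For $h=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp(2g,\R)$ and a point $Z$ of the Siegel upper half space $\HH_g$, we put $J(h,Z)=CZ+D$ and
\begin{equation*}
(F|h)(Z)=\rho_k(J(h,Z))^{-1}F(hZ).
\end{equation*}
The space $M_k=M_k(\G_g)$ consists of the holomorphic maps $F\colon\HH_g\to V_k$ with $F|\gamma=F$ for all $\gamma\in\G_g$, whose Fourier expansion $\sum_Ta(T)e({\rm tr}\,TZ)$ involves only matrices $T\geq0$.
The last condition is automatic for $g\geq2$.
The Fourier-Jacobi expansion of $F$ is
\begin{equation*}
F(Z)=\sum_{t\geq0}\phi_t(\tau,z)\,e(tw),\qquad
Z=\begin{pmatrix}\tau&z\\z^{\top}&w\end{pmatrix},\quad\tau\in\HH_{g-1},
\end{equation*}
and $\ord F$ is the least $t$ with $\phi_t\neq0$.
We have $\ord F\geq1$ exactly when $F$ is a cusp form.

By the Borel-Weil theorem, $V_k$ is the space of sections of a line bundle on the flag variety $\Fl_g$ of $\GL(g,\C)$.
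Hence $F$ can be viewed as a section of a line bundle $L_k$ on the connected manifold $\HH_g\times\Fl_g$.
Multiplication of sections defines a product $M_k\times M_{k'}\to M_{k+k'}$.
A product of nonzero forms is nonzero, and $\ord FF'\geq\ord F+\ord F'$.

\subsection{Flag bundles}\label{ssec: flag}

We fix $\ell\geq3$ and put $G=\Sp(2g,\Z/\ell)$ and $N=|G|$.
Note that $N$ is even.
Let $\Abar$ be a smooth projective toroidal compactification of the Siegel modular variety of level $\ell$ to which the action of $G$ extends (\cite{FC}).
Let $\E$ be the canonical extension of the Hodge bundle.
It is a nef vector bundle (\cite{Ka}), and $\det\E$ is big.
Let $D$ be $\ell$ times the sum of the boundary divisors lying over the cusps of genus $g-1$.

For $I\subset\{1,\dots,g-1\}$, let $Y_I\to\Abar$ be the bundle of flags of quotients of $\E$ whose ranks form the set $I$.
We keep the notation $D$ for the pullback to $Y_I$.
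A real weight has \textit{type $I$} if its $i$-th gap is zero for all $i\notin I$.
It is \textit{$I$-regular} if moreover the other gaps and $k_g$ are positive.
A weight $k$ of type $I$ defines a $G$-equivariant line bundle $L_k$ on $Y_I$, additively in $k$.
We extend this notation linearly to real weights.

If $k_g\geq0$, then $L_k$ is nef because $\E$ is nef.
If $k$ is $I$-regular, then $L_k$ is big.
Indeed, it is the sum of a nef and relatively ample class and the pullback of the big class $k_g\det\E$.

The function $e(w/\ell)$ is a local equation of the standard component of $D$ at a general point, and $G$ permutes the components transitively.
Therefore
\begin{equation}\label{eqn: sections}
H^0(Y_I,L_k-mD)^G=\{\,F\in M_k\mid F=0\text{ or }\ord F\geq m\,\}
\end{equation}
for every integer $m\geq0$.

Let $X_I$ be a smooth projective variety resolving the singularities of $Y_I/G$.
When $k\in N\Z^g$ and $m\in N\Z$, the stabilizers in $G$ act trivially on the fibers of $L_k-mD$.
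Thus $L_k-mD$ descends to $Y_I/G$ and gives a line bundle on $X_I$, denoted in the same way.
For $m\geq0$ its space of sections is \eqref{eqn: sections}.
It is big on $X_I$ if it is big on $Y_I$.
We omit the subscript $I$ when $I=\{1,\dots,g-1\}$.
Then $\dim X=\dim Y=g^2$.

\subsection{Volumes}

We put
\begin{equation*}
P_g=\prod_{i=1}^g\frac{|\zeta(1-2i)|}{2},\qquad
W_g(k)=\frac{\prod_ik_i\cdot\prod_{i<j}(k_i^2-k_j^2)}{1!\,3!\cdots(2g-1)!}.
\end{equation*}

\begin{lemma}\label{lem: volume}
Let $k$ be a weight with $k_1>\cdots>k_g>0$.
As $n\to\infty$ through multiples of $N$, we have
\begin{equation*}
\dim M_{nk}=(2P_gW_g(k)+o(1))\,n^{g^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $L_k$ is nef, the leading coefficient is the top self-intersection number of $L_k$ on $X$ divided by $(g^2)!$.
This number is $2/N$ times the one on $Y$, because $G$ acts on $Y$ with kernel $\{\pm1\}$.
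The latter is the degree of a universal polynomial in the Chern classes of $\E$.

By the Hirzebruch-Mumford proportionality theorem (\cite{Mum}; see \cite{vdG1} for the constant), this degree is $NP_g$ times the degree of the same polynomial for the dual tautological bundle on the Lagrangian Grassmannian.
The corresponding flag bundle is the flag variety of $\Sp(2g,\C)$, on which $L_k$ becomes the line bundle of highest weight $k$.
By the Weyl dimension formula, its top self-intersection number is $(g^2)!\,W_g(k)$.
\end{proof}

\section{Vanishing theorem}\label{sec: upper}

In this section we prove the upper bound in Theorem \ref{thm: main}.
A form which is not cuspidal has order $0$.
So, in view of \eqref{eqn: Minkowski}, it is enough to prove the following.

\begin{theorem}\label{thm: upper}
Let $F\neq0\in M_k$ be a cusp form.
Then $k_g>0$ and
\begin{equation*}
\ord F\leq\frac{\gamma_{2g}}{4\pi}\gm{k}.
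\end{equation*}
\end{theorem}

The assertion $k_g>0$ is contained in Freitag's vanishing theorem \cite{Fr}.
We will recover it as a limiting case.

\subsection{The highest weight component}

We choose a ${\rm U}(g)$-invariant Hermitian product $(\;,\;)$ on $V_k$, linear in the first variable.
Let $v\in V_k$ be a highest weight vector for the upper triangular matrices, and let $Z_0=\sqrt{-1}\cdot1_g$.
We consider the function
\begin{equation*}
\varphi(h)=\bigl((F|h)(Z_0),\,v\bigr),\qquad h\in\Sp(2g,\R).
\end{equation*}
It is left $\G_g$-invariant.
If $\kappa$ fixes $Z_0$, then $J(\kappa,Z_0)\in{\rm U}(g)$ and
\begin{equation}\label{eqn: K}
\varphi(h\kappa)=\bigl((F|h)(Z_0),\;\rho_k(J(\kappa,Z_0))v\bigr).
\end{equation}
The ${\rm U}(g)$-translates of $v$ span $V_k$ by irreducibility, so $\varphi\not\equiv0$.
Since $F$ is a cusp form, $\varphi$ tends to $0$ at infinity on $\G_g\backslash\Sp(2g,\R)$.
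Hence $|\varphi|$ attains a positive maximum.
The next lemma computes the whole derivative of $\varphi$ at a maximum point.

\begin{lemma}\label{lem: derivative}
Suppose that $|\varphi|$ is maximal at $h$.
For every element $\xi=\left(\begin{smallmatrix}A&B\\C&-A^{\top}\end{smallmatrix}\right)$ of $\mathfrak{sp}(2g,\R)$ we have
\begin{equation*}
\frac{1}{\varphi(h)}\cdot\frac{d}{ds}\varphi(h\exp s\xi)\Big|_{s=0}
=\frac{\sqrt{-1}}{2}\sum_{i=1}^gk_i(B_{ii}-C_{ii}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha(\xi)$ be the left hand side.
This is $\R$-linear in $\xi$, and ${\rm Re}\,\alpha\equiv0$ by maximality.
A complex linear or conjugate linear function with vanishing real part is zero.
We apply this remark to two subspaces.

First let $\xi=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ with $a,b$ symmetric, and put $S=b+\sqrt{-1}a$.
Modulo $s^2$ we have
\begin{equation*}
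\exp(s\xi)Z_0\equiv Z_0+2sS,\qquad J(\exp s\xi,Z_0)\equiv1_g+\sqrt{-1}sS.
\end{equation*}
Since $F|h$ and $\rho_k$ are holomorphic, $\alpha(\xi)$ is a complex linear function of the complex symmetric matrix $S$.
Hence $\alpha(\xi)=0$.

Next let $\xi=\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$ with $a$ skew-symmetric and $b$ symmetric.
Put $U=a-\sqrt{-1}b\in\mathfrak{u}(g)$.
By \eqref{eqn: K} we have
\begin{equation*}
\varphi(h)\,\alpha(\xi)=\bigl((F|h)(Z_0),\;d\rho_k(U)v\bigr).
\end{equation*}
If the diagonal of $U$ is zero, then $d\rho_k(U)v=d\rho_k(U^-)v$, where $U^-$ is the strictly lower triangular part of $U$.
Here $U^-$ ranges over a complex vector space, and $\alpha(\xi)$ is conjugate linear in it.
Hence $\alpha(\xi)=0$ again.
If $U$ is diagonal, then $d\rho_k(U)v=-\sqrt{-1}\sum_ik_ib_{ii}\,v$, and so $\alpha(\xi)=\sqrt{-1}\sum_ik_ib_{ii}$.

These three kinds of elements span $\mathfrak{sp}(2g,\R)$, and the asserted formula holds for each of them.
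\end{proof}

\subsection{Proof of Theorem \ref{thm: upper}}

Let $m=\ord F\geq1$.
We define a quadratic form on $\R^{2g}$ by
\begin{equation*}
Q_k(y)=\sum_{i=1}^gk_i(y_i^2+y_{g+i}^2).
\end{equation*}

\begin{proposition}\label{prop: lattice}
Suppose that $|\varphi|$ is maximal at $h$.
Then $Q_k(y)\geq4\pi m$ for every nonzero vector $y$ of the lattice $h^{-1}\Z^{2g}$.
\end{proposition}

\begin{proof}
We may assume that $y$ is primitive.
The group $\G_g$ is transitive on the primitive vectors of $\Z^{2g}$, and $|\varphi|$ is also maximal at $\gamma h$ for $\gamma\in\G_g$.
So we may assume that $y=h^{-1}\mathbf{e}_g$, where $\mathbf{e}_g$ is the $g$-th standard basis vector.

Let $\Omega=\left(\begin{smallmatrix}0&1_g\\-1_g&0\end{smallmatrix}\right)$ and $\xi_0=\mathbf{e}_g\mathbf{e}_g^{\top}\Omega$.
Then $\exp s\xi_0$ acts on $\HH_g$ by $w\mapsto w+s$, with trivial factor of automorphy.
By the Fourier-Jacobi expansion of $F$, we can write
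\begin{equation*}
f(s):=\varphi(\exp(s\xi_0)h)=\sum_{t\geq m}a_t\,e(ts),
\end{equation*}
where the series converges for ${\rm Im}\,s>-\varepsilon$ with some $\varepsilon>0$.
Thus $f(s)e(-ms)$ is a holomorphic function of $e(s)$ on a neighborhood of the closed unit disc.
On the unit circle it is bounded by $|f(0)|$, by the choice of $h$.
The maximum principle gives
\begin{equation*}
|f(\sqrt{-1}\sigma)|\leq\exp(-2\pi m\sigma)\,|f(0)|,\qquad\sigma\geq0.
\end{equation*}
Taking the logarithmic derivative at $\sigma=0$, we obtain
\begin{equation}\label{eqn: Schwarz}
{\rm Im}\bigl(f'(0)/f(0)\bigr)\geq2\pi m.
\end{equation}

On the other hand, $f(s)=\varphi(h\exp s\xi)$ for $\xi=h^{-1}\xi_0h$.
Since $h$ is symplectic, we have $\xi=yy^{\top}\Omega$.
In the notation of Lemma \ref{lem: derivative}, this matrix has $B_{ii}=y_i^2$ and $C_{ii}=-y_{g+i}^2$.
Therefore $f'(0)/f(0)=\sqrt{-1}\,Q_k(y)/2$.
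Now \eqref{eqn: Schwarz} is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $0<\varepsilon<1$ and put $k^{\varepsilon}_i=\max(k_i,\varepsilon)$.
The form $Q_{k^{\varepsilon}}\geq Q_k$ is positive-definite of determinant $\gm{k^{\varepsilon}}^{2g}$, and $h^{-1}\Z^{2g}$ has covolume $1$.
By Proposition \ref{prop: lattice} and the definition of $\gamma_{2g}$, we have
\begin{equation*}
4\pi m\leq\gamma_{2g}\gm{k^{\varepsilon}}.
\end{equation*}
If $k_g\leq0$, the right hand side tends to $0$ as $\varepsilon\to0$, which contradicts $m\geq1$.
Hence $k_g>0$ and $k^{\varepsilon}=k$.
\end{proof}

\begin{example}
Let $g=2$.
Since $\gamma_4=\sqrt2$, a form of order $m\geq1$ satisfies $k_1k_2\geq8\pi^2m^2$.
In particular, there is no nonzero cusp form with $k_1k_2\leq78$.
For comparison, there are cusp forms of weight $(10,10)$, $(14,8)$ and $(18,6)$ (see \cite{vdG2}), for which $k_1k_2=100$, $112$ and $108$.
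\end{example}

\section{Counting Fourier-Jacobi coefficients}\label{sec: count}

From now on $g\geq2$.
In this section we prove the lower bound after passing to a multiple of the weight.

\begin{proposition}\label{prop: asymptotic}
Let $k$ be a weight with $k_1>\cdots>k_g>0$, and let $0<m<c_g\gm{k}$.
Then for all large and sufficiently divisible $n$, there exists $F\neq0\in M_{nk}$ with $\ord F\geq nm$.
\end{proposition}

\subsection{Reduction to irreducible weights}

Let $\G^J\subset\G_g$ be the Jacobi group, namely the stabilizer of the vector $\mathbf{e}_g$.
If $\gamma\in\G^J$ has image $\bar\gamma$ in $\G_{g-1}$, then $J(\gamma,Z)$ does not depend on $w$ and has the shape
\begin{equation}\label{eqn: shape}
J(\gamma,Z)=\begin{pmatrix}J(\bar\gamma,\tau)&\ast\\0&1\end{pmatrix}.
\end{equation}

Let $l\in\Z^{g-1}$ be a weight and $t\geq0$ be an integer.
We denote by $\mathcal{J}_{l,t}$ the space of Jacobi forms of weight $l$ and index $t$.
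It consists of the holomorphic maps $\phi\colon\HH_{g-1}\times\C^{g-1}\to V_l$ such that $\phi(\tau,z)e(tw)$ is $\G^J$-invariant for the factor of automorphy $\rho_l(J(\bar\gamma,\tau))$ and has a Fourier expansion supported on $T\geq0$.
Such a form satisfies
\begin{equation}\label{eqn: theta}
\phi(\tau,z+\tau a+b)=e(-t(a^{\top}\tau a+2a^{\top}z))\,\phi(\tau,z),\qquad a,b\in\Z^{g-1}.
\end{equation}
For fixed $\tau$, the scalar-valued entire solutions of \eqref{eqn: theta} are the theta functions of level $2t$.
They form a space of dimension
\begin{equation*}
\theta(t)=\max(1,(2t)^{g-1}).
\end{equation*}

We write $l\prec k$ if $k_1\geq l_1\geq k_2\geq\cdots\geq l_{g-1}\geq k_g$.

\begin{lemma}\label{lem: filtration}
The $t$-th Fourier-Jacobi coefficients of the forms in $M_k$ span a space of dimension at most $\sum_{l\prec k}\dim\mathcal{J}_{l,t}$.
\end{lemma}

\begin{proof}
We take a composition series $(V^{(j)})_j$ of $V_k$ under the group $\GL(g-1,\C)\ltimes\C^{g-1}$ of matrices of the shape \eqref{eqn: shape}.
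The unipotent radical acts trivially on the simple quotients.
By the branching rule for $\GL(g-1,\C)\subset\GL(g,\C)$, these quotients are the $V_l$ with $l\prec k$, each occurring once.

Since $\G^J$ commutes with the translations of $w$, each term $\phi_te(tw)$ of a modular form is $\G^J$-invariant.
We filter the space of the coefficients $\phi_t$ by the condition that $\phi_t$ takes values in $V^{(j)}$.
By \eqref{eqn: shape}, projection from $V^{(j)}$ to its simple quotient $V_l$ in the series embeds the $j$-th graded piece in $\mathcal{J}_{l,t}$.
\end{proof}

\subsection{Jacobi forms and Okounkov bodies}

Let $X'$ be the variety $X$ of \S\ref{ssec: flag} in genus $g-1$.
It has dimension $r=(g-1)^2$.
We choose a general point of $X'$ and algebraic local coordinates $u=(u_1,\dots,u_r)$ there.
They are also analytic coordinates on $\HH_{g-1}\times\Fl_{g-1}$ around a point above it, and we write $\tau=\tau(u)$ for the projection to $\HH_{g-1}$.
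For a nonzero local section $f$ of a line bundle, let $\nu(f)\in\Z_{\geq0}^r$ be the lexicographically least exponent in its Taylor series in $u$.
This is independent of the trivialization, and $\nu(ff')=\nu(f)+\nu(f')$.

The \textit{Okounkov body} of a big line bundle $L$ on $X'$ is the closed convex hull of the points $\nu(f)/n$ for $n>0$ and $f\neq0\in H^0(X',nL)$.
We use two theorems of Lazarsfeld and Musta\c{t}\u{a} (\cite{LM} Theorems A and B).
\begin{itemize}
\item The Okounkov body is compact, of volume $\lim_n h^0(X',nL)/n^r$.
\item There is a closed convex cone in $\R^r\times N^1(X')_{\R}$ whose fiber over every big line bundle is its Okounkov body.
\end{itemize}
For a real weight $l\in\R^{g-1}$, let $\Delta(l)\subset\R^r$ be the fiber of this cone over $L_l$.
Then
\begin{equation}\label{eqn: nu in Delta}
\nu(f)\in\Delta(l)\qquad\text{for every }f\neq0\in M_l(\G_{g-1}).
\end{equation}
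This holds even if $L_l$ is not big: multiply $f^n$, for $n$ large and divisible, by a fixed nonzero section of an ample line bundle, and use that the cone is closed.
By Lemma \ref{lem: volume} we also have
\begin{equation}\label{eqn: vol Delta}
\vol\Delta(l)=2P_{g-1}W_{g-1}(l)\qquad\text{if }l_1>\cdots>l_{g-1}>0.
\end{equation}
This follows first for rational $l$.
It extends to real $l$ because $(\vol\Delta(l))^{1/r}$ is concave by the Brunn-Minkowski inequality, hence continuous on this open cone.

The same bodies control Jacobi forms of every index.

\begin{lemma}\label{lem: Jacobi}
For every weight $l$ and every $t\geq0$ we have
\begin{equation*}
\dim\mathcal{J}_{l,t}\leq\theta(t)\cdot\#(\Delta(l)\cap\Z^r).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\phi\neq0\in\mathcal{J}_{l,t}$.
After trivializing $L_l$ near the chosen point, we expand $\phi=\sum_{p}\phi^{(p)}(z)u^p$ with entire functions $\phi^{(p)}$ on $\C^{g-1}$.
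Let $\nu(\phi)$ be the lexicographically least $p$ with $\phi^{(p)}\neq0$.
Comparing the lowest terms in \eqref{eqn: theta}, we see that $\phi^{(\nu(\phi))}$ is a theta function of level $2t$ for $\tau(0)$.
Hence each graded piece of the filtration of $\mathcal{J}_{l,t}$ by $\nu$ has dimension at most $\theta(t)$.
It remains to prove that $p=\nu(\phi)$ lies in $\Delta(l)$.

For $a,b\in\Q^{g-1}$ we consider the restriction of $\phi$ to a torsion section:
\begin{equation*}
\phi_{a,b}(\tau)=e(t(a^{\top}\tau a+a^{\top}b))\,\phi(\tau,\tau a+b).
\end{equation*}
The Taylor series of $\phi_{a,b}$ in $u$ has only exponents $\geq p$.
Its coefficient of $u^p$ is a nonzero multiple of $\phi^{(p)}(\tau(0)a+b)$.
The points $\tau(0)a+b$ are dense in $\C^{g-1}$, so we can find $(a,b)$ with $\nu(\phi_{a,b})=p$.
Let $q$ be a common denominator of this pair.

Let $U$ be the span of all $\phi_{a,b}$ with $a,b\in q^{-1}\Z^{g-1}$.
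We recall three standard facts (\cite{EZ} \S1, \cite{Zi}).
The slash action of $\G_{g-1}$ permutes the $\phi_{a,b}$ through its linear action on $(a,b)$.
An integral translation of $(a,b)$ multiplies $\phi_{a,b}$ by a $q$-th root of unity.
The Fourier exponents of $\phi_{a,b}$ are positive semi-definite.
These facts come from the group law of the Jacobi group and the support of the Fourier expansion, so they hold for every weight $l$.
It follows that $U$ has finite dimension and that $\G_{g-1}$ acts on it through a finite group $H$.

The elements of $U$ whose coefficient of $u^p$ vanishes form a proper subspace $U'$.
We choose $f\in U$ outside the finitely many $H$-translates of $U'$.
Then $\nu(f|\gamma)=p$ for every $\gamma\in H$.
The product $\prod_{\gamma\in H}f|\gamma$ is therefore a nonzero element of $M_{|H|l}(\G_{g-1})$ on which $\nu$ takes the value $|H|p$.
By \eqref{eqn: nu in Delta} we have $|H|p\in\Delta(|H|l)$, that is, $p\in\Delta(l)$.
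\end{proof}

\subsection{Proof of Proposition \ref{prop: asymptotic}}

We consider the closed convex set
\begin{equation*}
\Pi=\{\,(l,p)\in\R^{g-1}\times\R^r\mid l\prec k,\;p\in\Delta(l)\,\}
\end{equation*}
in a space of dimension $g-1+r=g^2-g$.
It is bounded.
Otherwise it would be stable under translation by some vector $(0,p)\neq0$, and the Okounkov bodies would be unbounded.

We compute its volume.
Up to sign, $W_{g-1}(l)$ is the determinant of the matrix $(l_i^{2j-1}/(2j-1)!)_{1\leq i,j\leq g-1}$.
Integrating the $i$-th row over $k_{i+1}\leq l_i\leq k_i$, we obtain
\begin{align*}
\int_{l\prec k}W_{g-1}(l)\,dl
&=\left|\det\left(\frac{k_i^{2j}-k_{i+1}^{2j}}{(2j)!}\right)_{1\leq i,j\leq g-1}\right|\\
&=\frac{\prod_{i<j}(k_i^2-k_j^2)}{2!\,4!\cdots(2g-2)!}
=\frac{(2g-1)!!}{\gm{k}^g}\,W_g(k).
\end{align*}
By \eqref{eqn: vol Delta}, $\vol\Pi$ is $2P_{g-1}$ times this number.

By Lemmas \ref{lem: filtration} and \ref{lem: Jacobi}, the subspace of $M_{nk}$ defined by $\phi_t=0$ for all $t<nm$ has codimension at most
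\begin{equation*}
\sum_{0\leq t<nm}\theta(t)\cdot\#(n\Pi\cap\Z^{g^2-g})
=\left(\frac{2^{g-1}m^g}{g}\vol\Pi+o(1)\right)n^{g^2}.
\end{equation*}
We compare this with Lemma \ref{lem: volume}.
The functional equation of $\zeta(s)$ gives
\begin{equation*}
\frac{P_g}{P_{g-1}}=\frac{(2g-1)!\,\zeta(2g)}{(2\pi)^{2g}}
=\frac{2^{g-1}(g-1)!\,(2g-1)!!\,\zeta(2g)}{(2\pi)^{2g}}.
\end{equation*}
Hence the ratio of our bound for the codimension to $\dim M_{nk}$ tends to
\begin{equation*}
\frac{2^{g-1}m^g}{g}\cdot\frac{(2g-1)!!}{\gm{k}^g}\cdot\frac{P_{g-1}}{P_g}
=\frac{1}{\zeta(2g)}\left(\frac{m}{c_g\gm{k}}\right)^g<1.
\end{equation*}
This proves Proposition \ref{prop: asymptotic}.
\qed

\section{Existence theorem}\label{sec: lower}

In this section we remove the multiple $n$ from Proposition \ref{prop: asymptotic} and allow arbitrary gaps.
This is the lower bound in Theorem \ref{thm: main}.
For a number $C$ we write $k-C=(k_1-C,\dots,k_g-C)$.

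\begin{theorem}\label{thm: lower}
There exists a constant $C=C(g)$ such that for every weight $k$ with $|k|$ even and $k_g\geq C$, there exists $F\neq0\in M_k$ with $\ord F\geq c_g\gm{k-C}$.
\end{theorem}

\subsection{Preliminary lemmas}

We first transfer Proposition \ref{prop: asymptotic} to the partial flag bundles.

\begin{lemma}\label{lem: psef}
Let $k$ be a real weight of type $I$ with $k_g\geq0$.
If $0\leq m\leq c_g\gm{k}$, then $L_k-mD$ is pseudo-effective on $Y_I$.
If moreover $k$ is $I$-regular and $m<c_g\gm{k}$, it is big.
\end{lemma}

\begin{proof}
The pair $(k,m)$ is a limit of rational pairs $(k',m')$ with $k'_1>\cdots>k'_g>0$ and $0<m'<c_g\gm{k'}$.
By Proposition \ref{prop: asymptotic} and \eqref{eqn: sections}, a multiple of $L_{k'}-m'D$ is effective on $Y$.
Hence $L_k-mD$ is pseudo-effective on $Y$.
A class is pseudo-effective if its pullback by a surjective morphism of projective varieties is so.
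Applying this to $Y\to Y_I$, we obtain the first assertion.

In the second case, $L_k-mD$ is a convex combination of $L_k$ and $L_k-c_g\gm{k}D$ in which the big class $L_k$ has positive coefficient.
\end{proof}

\begin{lemma}\label{lem: uniform}
For each $I$ there is an $I$-regular weight $k^I\in N\Z^g$ with the following property.
If $k'\in N\Z^g$ is $I$-regular and $m\in N\Z$ satisfies $0\leq m<c_g\gm{k'}$, then $M_{k'+k^I}$ contains a nonzero form of order at least $m$.
\end{lemma}

\begin{proof}
Let $B$ be a very ample line bundle on $X_I$, and put $A=K_{X_I}+(\dim X_I+1)B$.
We use the uniform global generation theorem (\cite{La} Corollary 11.2.13).
It says that for every big line bundle $L$ on $X_I$, the tensor product of $A+L$ with the asymptotic multiplier ideal of $L$ is globally generated.
In particular, $H^0(X_I,A+L)\neq0$.

Since $L_k$ is big for $I$-regular $k$, Kodaira's lemma gives an $I$-regular weight $k^I\in N\Z^g$ with $H^0(X_I,L_{k^I}-A)\neq0$.
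By Lemma \ref{lem: psef}, $L=L_{k'}-mD$ is a big line bundle on $X_I$.
Hence
\begin{equation*}
L_{k'+k^I}-mD=(A+L)+(L_{k^I}-A)
\end{equation*}
has a nonzero section on $X_I$.
We conclude by \eqref{eqn: sections}.
\end{proof}

\begin{lemma}\label{lem: bounded gaps}
For every $R_1$ there exists $R_2>0$ such that $M_k\neq0$ for all weights $k$ with gaps at most $R_1$, $|k|$ even and $k_g\geq R_2$.
\end{lemma}

\begin{proof}
There are only finitely many possibilities for the gaps and for $k_g$ modulo $N$.
So it suffices to consider the weights $k+n(N,\dots,N)$ with $k$ fixed and $|k|$ even.
The stabilizer of a general point of $\HH_g$ is $\{\pm1\}$, and it acts trivially on $V_k$.
Hence the invariant local sections of weight $k$ form a nonzero coherent sheaf on the quasi-projective variety $\G_g\backslash\HH_g$.
The line bundle of weight $(N,\dots,N)$ is ample on this variety by the theorem of Baily and Borel.
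Therefore all its large powers twist the sheaf into one with a nonzero section.
Such a section is a modular form, since $g\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: lower}}

We choose $R_1$ such that $R_1-N$ is at least as large as every gap of every $k^I$.
Let $R_2$ be as in Lemma \ref{lem: bounded gaps}.

Let $k$ be a weight with $|k|$ even, and let $I$ be the set of $i$ with $k_i-k_{i+1}\geq R_1$.
We define a weight $k'\in N\Z^g$ by the following conditions.
\begin{itemize}
\item For $i\notin I$, the $i$-th gap of $k'$ is $0$.
\item For $i\in I$, it is the largest multiple of $N$ not exceeding the $i$-th gap of $k-k^I$. This is positive by the choice of $R_1$.
\item $k'_g$ is the largest multiple of $N$ not exceeding $k_g-k^I_g-R_2$.
\end{itemize}
Then $k''=k-k'-k^I$ is a weight with gaps at most $R_1$, and $R_2\leq k''_g<R_2+N$.
Moreover $|k''|$ is even, because $N$ is even.
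Thus $M_{k''}\neq0$ by Lemma \ref{lem: bounded gaps}.
The weights $k''$ and $k^I$ belong to a finite set, so there is a constant $C_0$ independent of $k$ with $k_i-k'_i\leq C_0$ for all $i$.

We put $C=C_0+N/c_g$ and assume $k_g\geq C$.
Then $k'$ is $I$-regular.
Let $m$ be the largest multiple of $N$ smaller than $c_g\gm{k'}$.
We multiply the form given by Lemma \ref{lem: uniform} by a nonzero element of $M_{k''}$.
The result is a nonzero form of weight $k$ and order at least $m$.
Finally, the geometric mean is monotone and superadditive, so
\begin{equation*}
m\geq c_g\gm{k'}-N\geq c_g\gm{k-C_0}-N\geq c_g\gm{k-C}.
\end{equation*}
This proves Theorem \ref{thm: lower}, and with it Theorem \ref{thm: main}.
\qed

\section{Effective cones}\label{sec: cone}

In this section we translate the two bounds into a statement about divisors on $Y_I$.
For a real weight $k$ of type $I$ with $k_g\geq0$, let $\mu(k)$ be the supremum of the numbers $m$ such that $L_k-mD$ is pseudo-effective on $Y_I$.

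\begin{theorem}\label{thm: cone}
We have
\begin{equation}\label{eqn: threshold}
c_g\gm{k}\leq\mu(k)\leq\frac{\gamma_{2g}}{4\pi}\gm{k}.
\end{equation}
If $I\neq\emptyset$, the pseudo-effective cone of $Y_I$ is not polyhedral.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem: psef}.
For the second, suppose that $L_k-mD$ is pseudo-effective with $m>0$.
Let $k^{\circ}$ be an $I$-regular weight and $\varepsilon>0$.
Then $L_{k+\varepsilon k^{\circ}}-mD$ is big.
The same is true of $L_{k'}-m'D$ for all rational pairs $(k',m')$ near $(k+\varepsilon k^{\circ},m)$ with $k'$ of type $I$.
We take a nonzero section of a multiple of $L_{k'}-m'D$ and multiply its $G$-translates.
By \eqref{eqn: sections} this gives a nonzero form in $M_{nk'}$ of order at least $nm'$, for some $n>0$.
Theorem \ref{thm: upper} shows that $4\pi m'\leq\gamma_{2g}\gm{k'}$.
Letting $(k',m')\to(k,m)$, we obtain \eqref{eqn: threshold}.

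Now let $i\in I$.
For $0\leq s\leq1$ we consider the real weight $k(s)=(1,\dots,1,s,\dots,s)$ whose first $i$ entries are $1$.
It has type $I$.
By \eqref{eqn: threshold} and \eqref{eqn: Minkowski},
\begin{equation*}
c_g\,s^{1-i/g}\leq\mu(k(s))\leq4c_g\,s^{1-i/g}.
\end{equation*}
Suppose that the pseudo-effective cone is polyhedral.
Then its inverse image under the affine map $(s,m)\mapsto L_{k(s)}-mD$ is a polyhedron.
Hence $\mu(k(s))$ is piecewise linear with finitely many pieces, and it vanishes at $s=0$.
This gives $\mu(k(s))=O(s)$ as $s\to0$, which contradicts the lower bound because $1-i/g<1$.
\end{proof}

\end{document}
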